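\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\mst}{\mathrm{MST}}

\title{A short proof that minor-free graphs have light spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borradaile, Le and Wulff-Nilsen~\cite{BLW17} that $H$-minor-free graphs have light $(1+\epsilon)$-spanners. We bound the lightness of the greedy spanner by
\[O\left(\frac{\sigma_H}{\epsilon^2}\log\frac{2}{\epsilon}\right),\qquad \sigma_H=|V(H)|\sqrt{\log|V(H)|}.\]
This is smaller than their bound by a factor of $1/\epsilon$. For fixed $H$, it is within a logarithmic factor of the lower bound of Le and Solomon~\cite{LS23}. Earlier proofs build a hierarchy of clusters and amortize over it. Ours uses no hierarchy. We consider the lightest tree of short edges that passes within distance $r$ of every vertex, and show that spanner edges of weight about $r/\epsilon$ force this tree to become lighter as $r$ grows. The only result used without proof is the sparsity of minor-free graphs.
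\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} of an edge-weighted graph $G$, a notion due to Peleg and Sch\"affer~\cite{PS89}, is a spanning subgraph in which every distance is at most $t$ times its value in $G$.\footnote{Our conventions are listed in Appendix~\ref{app:notation}.} The \emph{lightness} of a spanner is its weight divided by the weight of a minimum spanning tree ($\mst$) of $G$. A class of graphs has \emph{light} spanners if, for each $\epsilon>0$, its members have $(1+\epsilon)$-spanners of bounded lightness.

For $H$-minor-free graphs on $n$ vertices, Grigni and Sissokho~\cite{GS02} obtained lightness $O(\frac{\sigma_H}{\epsilon}\log n)$, where $\sigma_H=|V(H)|\sqrt{\log|V(H)|}$. Grigni and Hung~\cite{GH12} conjectured a bound independent of $n$. Borradaile, Le and Wulff-Nilsen~\cite{BLW17} proved the conjecture, with lightness
\begin{equation}\label{eq:blw}
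O\left(\frac{\sigma_H}{\epsilon^3}\log\frac1\epsilon\right).
\end{equation}
Le and Solomon~\cite{LS23} later improved this to $h/\epsilon+1/\epsilon^2$, up to polylogarithmic factors in $h=|V(H)|$ and $1/\epsilon$. They also proved a lower bound of $\Omega(h/\epsilon+1/\epsilon^2)$ for $K_h$-minor-free graphs with $h\ge6$. Both upper bounds rest on long case analyses. We give a proof of about two pages of the following strengthening of~\eqref{eq:blw}.

\begin{theorem}\label{thm:main}
For every $0<\epsilon\le1$, the greedy $(1+\epsilon)$-spanner of an $H$-minor-free graph $G$ has lightness
\[O\left(\frac{\sigma_H}{\epsilon^2}\log\frac{2}{\epsilon}\right).\]
\end{theorem}

The greedy spanner is that of Alth\"ofer, Das, Dobkin, Joseph and Soares~\cite{ADDJS93}, run on $G$ itself (Appendix~\ref{app:greedy}). Our contribution is the proof: as a joint function of $H$ and $\epsilon$, the bound of Le and Solomon remains the better one.

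\subsection{Implication: Approximating TSP}

Given spanners of lightness $L$, the scheme of Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK11} finds a $(1+\epsilon)$-approximate traveling salesperson tour in an $H$-minor-free graph in time $2^{O_H(L/\epsilon)}n^{O(1)}$. This is how an efficient approximation scheme is derived in~\cite{BLW17}. Theorem~\ref{thm:main} makes the exponent $O_H(\epsilon^{-3}\log\frac2\epsilon)$, and so recovers the nearly cubic dependence on $1/\epsilon$ obtained in~\cite{LS23}.

\subsection{Techniques}

The proof in~\cite{BLW17} adapts the hierarchical clustering of Chechik and Wulff-Nilsen~\cite{CW16}. Clusters hold credit in proportion to their diameters. Each level is assembled from the previous one in several phases, and each kind of cluster needs its own diameter bound and its own account of who pays for which edges. The same authors simplified the construction for doubling metrics~\cite{BLW19}, where the cluster graphs have bounded degree. Le and Solomon~\cite{LS23} also build a hierarchy, and pay for each level by the drop in a potential defined on its clusters. Bodwin, Hoppenworth and Tan~\cite{BHT25} treat larger stretch in minor-free graphs, using the charging scheme of~\cite{BLW17} as a black box. For general graphs, Bodwin~\cite{Bodwin25} replaced clustering by an extension of the Moore bound, which gives lightness in terms of $n$.

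We keep several ideas from this work. Subdividing the $\mst$ and sorting edges by scale are as in~\cite{CW16,BLW17,BLW19}. We count the edges of one scale by contracting sets of small diameter to obtain a simple minor, as in~\cite[Observation~3]{BLW17}. That paper also identified the two sources of savings that we use: branching, and spanner edges attached to long unbranched paths. Paying for a level by a drop in potential is the viewpoint of~\cite{LS23}.

What changes is the potential. Ours is the least weight of a tree of short edges that comes within distance $r$ of every vertex. It is a graph version of the objective in the \emph{maximum distance problem} of geometric measure theory (see~\cite{AKV20,AGN26}); we do not know of an earlier use of it for spanners. Since the potential is a minimum, we can show that it drops by exhibiting one lighter tree. No structure is passed from one level to the next, so there are no invariants to maintain. We also need no distinction between high and low degrees, and no exceptional set of edges.

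\subsection{Future directions}

The logarithm in Theorem~\ref{thm:main} arises in one place: we compare the potential at two scales whose ratio is $\Theta(1/\epsilon)$. A potential that already drops between scales of constant ratio would remove it. It would also be good to have an equally short proof of the additive bound of Le and Solomon.

\section{Bounding the lightness of the greedy spanner}\label{sec:lightness}

Let $S$ be the greedy $(1+\epsilon)$-spanner of $G$. It contains an $\mst$ of $G$, and we call its other edges \emph{chords}. For the analysis, scale the weights so that every chord weighs more than $16/\epsilon$. Then subdivide the $\mst$ edges into pieces of weight at most~$1$. Neither step changes $w(S)/w(\mst)$, and we keep the names $S$ and $\mst$. We use two standard properties of $S$, which are verified in Appendices~\ref{app:greedy} and~\ref{app:reduction}.
\begin{description}
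\item[P1] For every chord $e=uv$, every $u$-to-$v$ walk in $S$ that avoids $e$ weighs more than $(1+\epsilon)w(e)$.
\item[P2] Every simple minor of $S$ on $k$ vertices has at most $\sigma k$ edges, where $\sigma=O(\sigma_H)$.
\end{description}

For $r\ge1$, an \emph{$r$-skeleton} is a tree $T\subseteq S$, possibly a single vertex, such that every edge of $T$ weighs at most $r$ and every vertex of $S$ is within distance $r$ of a vertex of $T$. Let
\[\Phi(r)=\min\{w(T): T \text{ is an $r$-skeleton}\}.\]
The $\mst$ is a $1$-skeleton, and an $r$-skeleton is an $r'$-skeleton for all $r'\ge r$. Hence $\Phi$ is non-increasing and $0\le\Phi(r)\le w(\mst)$.

For each integer $i\ge0$, let $r_i=2^i$ and $\ell_i=32r_i/\epsilon$. Let $E_i$ be the set of chords with weight in $(\ell_i/2,\ell_i]$. These sets partition the chords. We will prove:

\begin{lemma}\label{lem:main}
For every $i\ge0$,
\[w(E_i)\le 20\sigma\left(\frac{32}{\epsilon}\right)^2\bigl(\Phi(r_i)-\Phi(3\ell_i)\bigr).\]
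\end{lemma}

Let $q=\lceil\log_2(96/\epsilon)\rceil$, so that $3\ell_i\le r_{i+q}$. The differences in the lemma telescope:
\[\sum_{i\ge0}\bigl(\Phi(r_i)-\Phi(3\ell_i)\bigr)\le\sum_{i\ge0}\bigl(\Phi(r_i)-\Phi(r_{i+q})\bigr)\le\sum_{i=0}^{q-1}\Phi(r_i)\le q\cdot w(\mst).\]
Therefore $w(S)=w(\mst)+\sum_i w(E_i)=O(\sigma q/\epsilon^2)\,w(\mst)$, which is Theorem~\ref{thm:main}.

\subsection{Proof overview}

Fix $i$ and write $r=r_i$ and $\ell=\ell_i$. We turn a lightest $r$-skeleton into a $3\ell$-skeleton in two phases. In Phase~1 we prune it, saving $\Omega(r)$ for each leaf and branching vertex that remains. In Phase~2 we choose well-separated places where an edge of $E_i$ ends near a long unbranched part of the tree. At a third of these places we add the edge and delete a piece of the cycle that it closes. By P1, each such exchange saves $\Omega(r)$.

So if the total saving is $\Delta$, there are only $O(\Delta/r)$ leaves, branching vertices and chosen places. Every edge of $E_i$ ends near the parts of the tree that lie within $O(\ell)$ of these, so $O(\Delta\ell/r^2)$ balls of radius $4r$ cover all the endpoints. By P2 there are at most $\sigma$ edges of $E_i$ per ball, each of weight at most~$\ell$.

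\section{Shortening the skeleton}\label{sec:shorten}

We now prove Lemma~\ref{lem:main}. Since $\Phi$ is non-increasing, we may assume that $E_i\neq\emptyset$. Every $e\in E_i$ satisfies
\begin{equation}\label{eq:scale}
16r<\epsilon w(e)\le w(e)\le\ell.
\end{equation}
The following observation is our only use of the excluded minor.

\begin{observation}\label{obs:count}
If every endpoint of every edge of $E_i$ is within distance $4r$ of a set $Y\subseteq V(S)$, then $|E_i|\le\sigma|Y|$.
\end{observation}
\begin{proof}
Take a shortest-path forest of $S$ rooted at $Y$, with one tree for each vertex of $Y$. Two endpoints of edges of $E_i$ that lie in the same tree are joined by a path of weight at most $8r$. By~\eqref{eq:scale}, such a path contains no edge of $E_i$. So by P1, no edge of $E_i$ has both ends in one tree.

Suppose that distinct $e,f\in E_i$ join the same two trees, with $w(f)\le w(e)$. Going through $f$ gives a walk between the ends of $e$ that avoids $e$ and weighs at most $w(f)+16r<(1+\epsilon)w(e)$, contrary to~P1. Hence, after contracting each tree, $E_i$ is the edge set of a simple minor of $S$ on $|Y|$ vertices, and P2 applies.
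\end{proof}

\subsection{Phase 1: Pruning short branches}

Let $T_0$ be an $r$-skeleton of weight $\Phi(r)$, rooted at any vertex. The \emph{height} of a vertex is the largest weight of a downward path starting at it. Delete, all at once, the non-root vertices of height less than~$r$. The descendants of a deleted vertex are also deleted, so what remains is a tree $T$. Let $N$ be the set of leaves and branching vertices of $T$.

\begin{claim}\label{clm:prune}
Every vertex of $S$ is within distance $3r$ of $T$, and $w(T)\le\Phi(r)-r|N|/2$.
\end{claim}
\begin{proof}
A deleted vertex is within distance $r$ of its topmost deleted ancestor (possibly itself), which is joined to $T$ by an edge of weight at most $r$. Every vertex of $S$ is within distance $r$ of $T_0$, so the first statement follows.

The second statement is trivial if $T$ is a single vertex, since then $N=\emptyset$. Otherwise $T$ has $m\ge2$ leaves and at most $m-2$ branching vertices, so it has at least $m-1\ge|N|/2$ non-root leaves. Below each of them we deleted a path of weight at least $r$, and these paths are disjoint.
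\end{proof}

\subsection{Phase 2: Exchanging paths for chords}

For each endpoint $u$ of an edge of $E_i$, fix a vertex $u'$ of $T$ with $d_S(u,u')\le3r$. We call the vertices $u'$ \emph{anchors}. Each anchor is one end of a shortcut of $T$:

\begin{observation}\label{obs:partner}
For every anchor $x$ there is a vertex $p(x)$ of $T$ such that
\[d_S(x,p(x))+4r\le\min\{d_T(x,p(x)),\,2\ell\}.\]
\end{observation}
\begin{proof}
Choose $e=uv\in E_i$ with $x=u'$, and let $p(x)=v'$. Then
\[d_S(u',v')+4r\le w(e)+10r\le2\ell.\]
Walk from $u$ to $u'$ along a shortest path, then to $v'$ in $T$, then to $v$ along a shortest path. Every edge of this walk weighs at most $3r$, so the walk avoids $e$. By P1 and~\eqref{eq:scale},
\[d_T(u',v')+6r>(1+\epsilon)w(e)>w(e)+16r.\]
Thus $w(e)+10r<d_T(u',v')$ as well.
\end{proof}

Let $X$ be a maximal set of anchors that are at $T$-distance more than $4\ell$ from each other and from every vertex of $N$. For $x\in X$, let $B_x$ be the set of vertices of $T$ within $T$-distance $2\ell$ of $x$. The sets $B_x$ are pairwise disjoint, and all their vertices have degree $2$ in $T$. We first select shortcuts that do not interfere with one another.

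\begin{claim}\label{clm:independent}
There is a set $I\subseteq X$ with $|I|\ge|X|/3$ such that $p(x)\notin B_y$ for all distinct $x,y\in I$.
\end{claim}
\begin{proof}
For distinct $x,y\in X$, draw an arc from $x$ to $y$ if $p(x)\in B_y$. All out-degrees are at most~$1$, so every subgraph of the underlying undirected graph has a vertex of degree at most $2$. This graph is therefore $3$-colorable. Let $I$ be a largest color class.
\end{proof}

\begin{claim}\label{clm:exchange}
$\Phi(3\ell)\le w(T)-r|X|$.
\end{claim}
\begin{proof}
We maintain a tree $T^*$, initially $T$, made of edges of $T$ and auxiliary edges called \emph{links}. For each $x\in I$ in turn, we perform the following exchange.
\begin{quote}
Walk in $T^*$ from $x$ towards $p(x)$, stopping at the first vertex that equals $p(x)$ or lies outside $B_x$. Let $Q$ be the path traversed. Delete the edges and inner vertices of $Q$, and add a link of weight $d_S(x,p(x))$ between $x$ and $p(x)$.
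\end{quote}

The exchange for $y$ deletes vertices only from $B_y\setminus\{y\}$, and attaches a link only at $y$ and $p(y)$. So by Claim~\ref{clm:independent} and the disjointness of the sets $B_y$, when the turn of $x$ comes, both $x$ and $p(x)$ are still present and no link touches $B_x$. The inner vertices of $Q$ lie in $B_x$ and hence have degree $2$ in $T^*$. The deletion thus leaves exactly two trees, one containing $x$ and the other containing $p(x)$, and the link joins them into a tree again.

Every edge of $Q$ has an end in $B_x$, so $Q$ is a path of $T$. By the stopping rule, $w(Q)\ge\min\{d_T(x,p(x)),2\ell\}$. By Observation~\ref{obs:partner}, the exchange lowers $w(T^*)$ by at least $4r$. After all exchanges,
\[w(T^*)\le w(T)-4r|I|\le w(T)-r|X|.\]
Every deleted vertex is within distance $2\ell$ of a vertex of $I$, and no vertex of $I$ is deleted. So every vertex of $S$ is within distance $3r+2\ell\le3\ell$ of a vertex of $T^*$.

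Finally, replace each link by a shortest path of $S$, which weighs at most $2\ell$ by Observation~\ref{obs:partner}. This gives a connected subgraph of $S$ that contains $V(T^*)$, weighs at most $w(T^*)$, and has no edge heavier than $2\ell$. Any spanning tree of it is a $3\ell$-skeleton.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $M=N\cup X$. By Claims~\ref{clm:prune} and~\ref{clm:exchange},
\begin{equation}\label{eq:drop}
|M|\le\frac2r\bigl(\Phi(r)-\Phi(3\ell)\bigr).
\end{equation}
The tree $T$ has an edge by Observation~\ref{obs:partner}, and $M$ contains all its leaves and branching vertices. Cutting $T$ at the vertices of $M$ therefore splits it into $|M|-1$ paths. By the maximality of $X$, every anchor is within $T$-distance $4\ell$ of $M$, and hence of an end of a path on which it lies.

Let $Y$ be a maximal set of anchors at pairwise $T$-distance more than $r$. Each of the paths contains at most $2(4\ell/r+1)\le10\ell/r$ vertices of $Y$, so $|Y|\le10(\ell/r)|M|$. Every endpoint of an edge of $E_i$ is within distance $3r$ of its anchor, and so within distance $4r$ of $Y$. By Observation~\ref{obs:count} and~\eqref{eq:drop},
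\[w(E_i)\le\ell\,|E_i|\le\ell\sigma|Y|\le20\sigma\left(\frac{\ell}{r}\right)^2\bigl(\Phi(r)-\Phi(3\ell)\bigr).\]
Since $\ell/r=32/\epsilon$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{AGN26}
E.~Alvarado, S.~Ghinassi, and L.~Naples.
Minimizers of the maximum distance problem via an analyst's traveling salesperson algorithm.
arXiv:2603.14119, 2026.

\bibitem{AKV20}
E.~G. Alvarado, B.~Krishnamoorthy, and K.~R. Vixie.
The maximum distance problem and minimal spanning trees.
arXiv:2004.07323, 2020.

\bibitem{Bodwin25}
G.~Bodwin.
An alternate proof of near-optimal light spanners.
\emph{TheoretiCS}, 4, Article~2, 2025.

\bibitem{BHT25}
G.~Bodwin, G.~Hoppenworth, and Z.~Tan.
Multiplicative spanners in minor-free graphs.
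arXiv:2504.16463, 2025.

\bibitem{BLW17}
G.~Borradaile, H.~Le, and C.~Wulff-Nilsen.
Minor-free graphs have light spanners.
In \emph{FOCS}, pages 767--778, 2017. arXiv:1711.00821.

\bibitem{BLW19}
G.~Borradaile, H.~Le, and C.~Wulff-Nilsen.
Greedy spanners are optimal in doubling metrics.
In \emph{SODA}, 2019. arXiv:1712.05007.

\bibitem{CW16}
S.~Chechik and C.~Wulff-Nilsen.
Near-optimal light spanners.
In \emph{SODA}, 2016.

\bibitem{DHK11}
E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi.
Contraction decomposition in $H$-minor-free graphs and algorithmic applications.
In \emph{STOC}, 2011.

\bibitem{ENS15}
M.~Elkin, O.~Neiman, and S.~Solomon.
Light spanners.
\emph{SIAM J. Discrete Math.}, 29(3):1312--1321, 2015.

\bibitem{GH12}
M.~Grigni and H.~Hung.
Light spanners in bounded pathwidth graphs.
In \emph{MFCS}, 2012.

\bibitem{GS02}
M.~Grigni and P.~Sissokho.
Light spanners and approximate TSP in weighted graphs with forbidden minors.
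In \emph{SODA}, 2002.

\bibitem{Kostochka84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{LS23}
H.~Le and S.~Solomon.
A unified framework for light spanners.
In \emph{STOC}, 2023. arXiv:2008.10582.

\bibitem{PS89}
D.~Peleg and A.~A. Sch\"affer.
Graph spanners.
\emph{J. Graph Theory}, 13:99--116, 1989.

\bibitem{Thomason84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\end{thebibliography}

\appendix

\section{Notation and definitions}\label{app:notation}

The graph $G$ is finite, connected and undirected, with positive edge weights $w$. The weight of a subgraph, walk or edge set is the sum of the weights of its edges. We write $d_F$ for shortest-path distance in a graph $F$. In Sections~\ref{sec:lightness} and~\ref{sec:shorten}, ``distance'' means $d_S$ and ``$T$-distance'' means $d_T$. In a tree, a \emph{leaf} has degree exactly $1$ and a \emph{branching vertex} has degree at least $3$.

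A graph has $H$ as a \emph{minor} if it contains disjoint connected \emph{branch sets}, one for each vertex of $H$, such that the sets of adjacent vertices of $H$ are joined by an edge. We use the theorem of Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84}: a simple $K_h$-minor-free graph on $k$ vertices has $O(kh\sqrt{\log h})$ edges.

\section{Greedy spanners}\label{app:greedy}

The greedy algorithm~\cite{ADDJS93} starts from $S=(V(G),\emptyset)$ and scans the edges from lightest to heaviest. It adds $uv$ exactly when the current graph has $d_S(u,v)>(1+\epsilon)w(uv)$. No edge of $G$ is stretched by more than $1+\epsilon$, so the output is a $(1+\epsilon)$-spanner. Every edge that joins two current components is added, so $S$ contains the $\mst$ that Kruskal's algorithm finds with the same order.

Property P1 is the usual bound on the weighted girth of $S$~\cite{ADDJS93,ENS15}. A walk between the ends of $e$ that avoids $e$ contains a path that forms a cycle $C$ with $e$. Let $f$ be the last edge of $C$ to be added. Then $w(f)\ge w(e)$ and $w(C)-w(f)>(1+\epsilon)w(f)$. Hence $w(C)-w(e)>(1+\epsilon)w(e)$.

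\section{Reduction to short MST edges}\label{app:reduction}

Scaling preserves P1. So does subdividing $\mst$ edges, because it changes neither the chords nor the weights of paths between original vertices.

For P2, let $h=\max\{|V(H)|,4\}$, so that $S$ has no $K_h$ minor before the subdivision. Subdividing an edge with a new vertex $z$ cannot create one. Indeed, $z$ has degree $2<h-1$, so $\{z\}$ is not a branch set. Contracting $z$ into a neighbor in its branch set, or deleting $z$ if it lies in none, would then give a $K_h$ minor of the graph before the subdivision. Thus $S$ and all its minors are $K_h$-minor-free, and P2 follows from the Kostochka--Thomason theorem.

\end{document}
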